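# A short proof that simple nuclear $\mathcal Z$-stable C\*-algebras have nuclear dimension at most one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the nuclear dimension, decomposition rank and two-coloured classification theorems of Bosa, Brown, Sato, Tikuisis, White and Winter, with no hypothesis on the shape of the trace simplex. An explicit path of plane rotations replaces the structure theory of relative commutants. The Hahn–Banach theorem replaces partitions of unity over the traces. The same rotations handle Kirchberg algebras.

## 1. Introduction

**Theorem A.** *Let $A$ be a simple, separable, unital, nuclear, $\mathcal Z$-stable C\*-algebra. Then $\dim_{\rm nuc}A\le1$. If $A$ has a trace and all its traces are quasidiagonal, then $\operatorname{dr}A\le 1$.*

Both bounds are equalities unless $A$ is AF, since $\dim_{\rm nuc}\le\operatorname{dr}$ and separable algebras of nuclear dimension zero are AF [WZ2, Remarks 2.2]. Thus Theorem A contains the main theorem of [BBSTWW], its Theorem F, which assumes that $T(A)$ is a Bauer simplex. It also gives Theorem G of that paper, that every Kirchberg algebra has nuclear dimension one.

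The method proves the classification theorems of [BBSTWW] as well.

**Theorem B.** *Let $A$ be separable, unital and nuclear. Let $B_n$ be simple, separable, unital, $\mathcal Z$-stable C\*-algebras that have traces and whose quasitraces are all traces, and put $E=\prod_\omega B_n$. Let $\varphi:A\to E$ be a $*$-homomorphism with $\varphi(a)$ full for all $a\neq0$. Let $\theta:A\to E$ be a c.p.c. order zero map with*
$$\tau(\varphi(a))=\tau(\theta(a))=\tau(\theta(1)\theta(a))\qquad(a\in A,\ \tau\in T(E)).$$

1. *If $h\in\mathcal Z_+$ has spectrum $[0,1]$, then $\varphi\otimes h$ and $\theta\otimes h$ are unitarily equivalent in $\prod_\omega(B_n\otimes\mathcal Z)$.*
2. *If $\varphi$ and $\theta$ are unital, there are normal $w_0,w_1\in E$, with each $w_i^*w_i$ commuting with both ranges, such that $\varphi=\sum_i w_i\theta(\cdot)w_i^*$ and $\theta=\sum_i w_i^*\varphi(\cdot)w_i$.*

This contains Theorem 5.5 of [BBSTWW] and the nontrivial implications of its Theorems D and E.

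### Previous results

Matui and Sato [MS2] and Sato, White and Winter [SWW] obtained the bound three in the monotracial case. Ruiz, Sims and Sørensen [RSS] obtained the value one for UCT Kirchberg algebras. The proof in [BBSTWW] has four stages:

- gluing over the traces, using W\*-bundles;
- determining the traces of certain relative commutants, and proving strict comparison there, using property (SI);
- classifying positive elements of those commutants by a Robert–Santiago argument;
- passing from elements to maps by a $2\times2$ matrix trick and stable rank one.

Castillejos, Evington, Tikuisis, White and Winter [CETWW] proved Theorem A as stated. They replace the first stage by complemented partitions of unity and keep the rest. The nonunital simple case is in [CE], and the $\mathcal O_\infty$-stable case is in [BGSW].

Two recent preprints are close to the present paper. OpenAI [O] shows that $\dim_{\rm nuc}(A\otimes\mathcal Z)\le1$ for every separable nuclear $A$. Like ours, that argument turns the convex approximations of [HKW, BCW] into a single order zero map and isolates a part on which this model agrees with the inclusion. Its uniqueness step goes through comparison in a relative commutant and quotes the third stage above, [BBSTWW, Lemma 5.3]. Evington, Faurot and Schafhauser [EFS, Theorem D] prove a uniqueness theorem for order zero lifts along full extensions, analogous to Theorem 3.5 below. They deduce it from Szabó's $KK$-uniqueness theorem.

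### What is new

The contribution is the proof, and chiefly its uniqueness step, Proposition 3.4 and Theorem 3.5.

Two order zero maps that agree modulo the trace-kernel ideal $J$ agree exactly after multiplication by $1-y$, for a suitable $y\in J$. So it suffices to show that $\varphi$ is unitarily equivalent to $(1-y)\varphi$. As $y$ has trace zero, there is room in $\varphi$ for copies of the part of $\varphi$ supported on $y$, scaled by $1-\frac1m,1-\frac2m,\dots,0$. Shifting these copies by one step removes the original part, with error $1/m$. We write down the unitary that does this.

The proof needs no W\*-bundles, complemented partitions of unity, traces or comparison in relative commutants, classification of positive elements, stable rank one, or $KK$-theory. Of the four stages, only the excision argument behind property (SI) survives, and it is proved in full in Lemma 3.2. The quoted inputs are the standard facts in Section 2. No result of [BBSTWW], [CETWW], [O] or [EFS] is used. We do not treat nonsimple or stably projectionless algebras.

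Separating the problem into a part modulo $J$ and a part inside $J$ follows [MS1, MS2, S]. The rotations are in the spirit of Berg's technique [Be] and Voiculescu's homotopy argument [V]. The splitting $1=h+(1-h)$ into two colours is from [SWW, BBSTWW].

## 2. Conventions and standard facts

Traces are tracial states, extended to matrices without normalisation. We write $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$ and $d_\tau(x)=\lim_k\tau(x^{1/k})$. Order zero maps are always completely positive and contractive (c.p.c.), and $\omega$ is a free ultrafilter on $\mathbb N$.

Recall that $\dim_{\rm nuc}A\le1$ if $\mathrm{id}_A$ is a point-norm limit of maps
$$A\xrightarrow{\ \psi\ }F_0\oplus F_1\xrightarrow{\ \eta\ }A$$
with $F_i$ finite-dimensional, $\psi$ c.p.c. and each $\eta|_{F_i}$ order zero. If $\eta$ can also be taken contractive, then $\operatorname{dr}A\le1$. A trace $\sigma$ is *quasidiagonal* if there are u.c.p. maps $\kappa_n:A\to M_{k_n}$, asymptotically multiplicative in norm, with $\operatorname{tr}\circ\kappa_n\to\sigma$. Here $\operatorname{tr}$ is the normalised trace.

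**(F1) Order zero maps** [WZ1]. For unital $A$, let
$$D_A=\{d\in C([0,1],A):d(0)\in\mathbb C1\}$$
be the unitisation of the cone $CA=C_0((0,1],A)$, and let $t$ denote the coordinate function. Order zero maps $\varphi$ from $A$ to a unital algebra $E$ correspond to unital $*$-homomorphisms $\tilde\varphi:D_A\to E$ via $\tilde\varphi(ta)=\varphi(a)$. Hence a c.p.c. map is order zero exactly when $\varphi(a)\varphi(b)=\varphi(1)\varphi(ab)$ for all $a,b$. Order zero maps with finite-dimensional domain lift along surjective $*$-homomorphisms (Loring; see [W, Proposition 1.2.4]).

**(F2) The Jiang–Su algebra** [JS]. The algebra $\mathcal Z\cong\mathcal Z\otimes\mathcal Z$ is simple, unital and nuclear. It has a unique trace $\tau_{\mathcal Z}$, so every trace on $C\otimes\mathcal Z$ has the form $\tau\otimes\tau_{\mathcal Z}$. We fix a unital copy of $C[0,1]$ in $\mathcal Z$ on which $\tau_{\mathcal Z}$ is Lebesgue measure [R2, Theorem 2.1].

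If $B$ is separable, unital and $\mathcal Z$-stable, there are isomorphisms $\beta_k:B\otimes\mathcal Z\to B$ with $\beta_k(b\otimes1)\to b$ for all $b$ [TW, Theorem 2.2]. Consequently each separable subset of an ultraproduct of such algebras commutes with a unital copy of $\mathcal Z$.

**(F3) Strict comparison** [R2, Sections 4 and 5]. Let $B$ be simple, unital and $\mathcal Z$-stable, with all quasitraces being traces. The last condition is automatic for exact $B$ [H]. Suppose $a,b\in M_q(B)_+$, $b\ne0$, and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$. Then $a$ is Cuntz below $b$. So for each $\varepsilon>0$ there is $r\in\overline{bM_q(B)}$ with $r^*r=(a-\varepsilon)_+$ [R1, Proposition 2.4]. This includes the case $T(B)=\emptyset$, in which $B$ is purely infinite.

**(F4) Ultraproducts** [KR, Lemma 3.1 and Proposition 4.6]. Given unital C\*-algebras $C_n$ and sets $X_n\subseteq T(C_n)$, let $I$ be the ideal of $\prod_\omega C_n$ on which the seminorm $\lim_\omega\sup_{\tau\in X_n}\|x_n\|_{2,\tau}$ vanishes.

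Consider countably many $*$-polynomial equations in boundedly normed unknowns. If each finite subsystem has arbitrarily good approximate solutions in norm, the whole system has an exact solution. If it has them in this seminorm, the system has a solution modulo $I$. We call this the *diagonal argument*.

Applied to a quasicentral approximate unit, it gives the following. For each separable C\*-subalgebra $S$ there is a positive contraction $y\in I$ that commutes with $S$ and acts as a unit on $S\cap I$.

**(F5) Excision** [AAP, Proposition 2.2]. Let $\lambda$ be a pure state on a unital C\*-algebra, $X$ a finite subset and $\delta>0$. There is a positive $f$ of norm one with $\|f(x-\lambda(x))f\|<\delta$ for $x\in X$.

**(F6) Consequences of Connes' theorem** [Co]. Let $A$ be separable, unital and nuclear.

- (a) For each trace $\sigma$ on $A$ there are u.c.p. maps $\kappa_n:A\to M_{k_n}$, asymptotically multiplicative in $\|\cdot\|_{2,\operatorname{tr}}$, with $\operatorname{tr}\circ\kappa_n\to\sigma$ [BO, Theorem 6.2.7 and Proposition 6.3.4].
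- (b) Let $N$ be a von Neumann algebra with a faithful normal trace $\tau$. Two $*$-homomorphisms $A\to N$ that agree on all traces of $N$ are approximately unitarily equivalent in $\|\cdot\|_{2,\tau}$.

For (b), see [CETW, Proposition 2.1]. The two maps extend normally to the same hyperfinite von Neumann algebra. On each finite-dimensional subalgebra the extensions are unitarily equivalent, by comparison of projections.

**(F7) Cones are quasidiagonal** [V]. For separable unital $A$ there are u.c.p. maps $D_A\to M_{k_n}$ that are asymptotically multiplicative and asymptotically isometric. We need this only in the traceless case.

## 3. Uniqueness modulo the trace-kernel ideal

In this section $A$ is separable, unital and nuclear, and $D=D_A$. The algebras $B_n$ are separable and as in (F3), and either all of them have traces or none does. Put $E=\prod_\omega B_n$. Let $T_\omega$ be the set of limit traces $(x_n)\mapsto\lim_\omega\tau_n(x_n)$ with $\tau_n\in T(B_n)$, and let
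$$J=\{x\in E:\tau(x^*x)=0\text{ for all }\tau\in T_\omega\}.$$
This is the ideal of (F4) for $X_n=T(B_n)$.

Call $b\in M_q(E)_+$ *large* if $b\neq0$ and $\inf_{\tau\in T_\omega}\tau(b)>0$. Full positive elements are large. In the traceless case, $J=E$ and large just means nonzero.

Call an order zero map $\varphi:A\to E$ *large* if $\tilde\varphi(d)$ is large for every nonzero $d\in D_+$. Since $d\ge td$, it suffices to check this for $d\in CA$.

**Lemma 3.1.** *Let $y\in J$ be a positive contraction, $b\in M_q(E)_+$ large, and $\varepsilon>0$. There is a column $r\in\overline{bE^q}$ with $r^*r=(y-\varepsilon)_+$.*

*Proof.* Assume $\|b\|\le1$, and lift $y$ and $b$ to positive contractions $y_n$ and $b_n$. Choose $\delta>0$ so that $(b-\delta)_+$ is still large. For $\omega$-almost all $n$ we have $(b_n-\delta)_+\ne0$ and, for all $\tau\in T(B_n)$,
$$d_\tau\big((y_n-\tfrac\varepsilon2)_+\big)\le\tfrac2\varepsilon\tau(y_n)<\tau\big((b_n-\delta)_+\big)\le d_\tau\big((b_n-\delta)_+\big).$$
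By (F3) there are columns $r_n\in\overline{(b_n-\delta)_+B_n^q}$ with $r_n^*r_n=(y_n-\varepsilon)_+$. Put $r=(r_n)$. If $f$ is continuous, $f(0)=0$ and $f=1$ on $[\delta,1]$, then $r=f(b)r\in\overline{bE^q}$. ∎

The next lemma is a form of the excision argument of Kirchberg and of Matui and Sato; compare [EK, MS1, KR].

**Lemma 3.2.** *Let $\pi,\rho_1,\dots,\rho_m:D\to E$ be unital $*$-homomorphisms. Let $y\in J$ be a positive contraction commuting with every $\rho_k(D)$. Let $g\in E_+$ commute with $\pi(D)$, and suppose that $g\pi(d)$ is large for every nonzero $d\in D_+$. Then there are $v_1,\dots,v_m\in E$ with*
$$v_k^*v_l=\delta_{kl}\,y,\qquad\pi(d)v_k=v_k\rho_k(d)\qquad(d\in D).$$
*If $yg=0$, we can also arrange $yv_k=0$ for all $k$.*

*Proof.* **Step 1.** We claim that for each completely positive $\alpha:D\to M_q$ there are $w_1,\dots,w_q\in\overline{gE}$ with
$$w_i^*\pi(d)w_j\approx\alpha(d)_{ij}\,y,\tag{1}$$
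to any prescribed tolerance on any prescribed finite subset of $D$.

The formula $\lambda([d_{ij}])=\sum_{i,j}\alpha(d_{ij})_{ij}$ defines a positive functional on $M_q(D)$. Write $\pi$ also for its matrix amplification. Given a finite set $X\subset M_q(D)$, we find a column $w\in\overline{gE^q}$ with $w^*\pi(x)w\approx\lambda(x)y$ for $x\in X$. Taking $x=d\otimes e_{ij}$ then gives (1).

By the Krein–Milman theorem we may assume $\lambda=\sum_{p=1}^P\gamma_p\lambda_p$, with $\gamma_p\ge0$ and $\lambda_p$ pure states. Choose nonzero, pairwise orthogonal, positive $z_1,\dots,z_P$ in a unital copy of $\mathcal Z$ commuting with $\pi(D)$ and $g$. Let $0<\delta<1$, let $f_p$ excise $\lambda_p$ on $X$ to within $\delta$ as in (F5), and put
$$b_p=g\,\pi\big((f_p-1+\delta)_+\big).$$
The positive matrix $(f_p-1+\delta)_+$ has a nonzero diagonal entry, so $b_p$ is large. Since $\mathcal Z$ is simple, we can write $1=\sum_j\zeta_j^*z_p\zeta_j$ with $\zeta_j\in\mathcal Z$. Then $b_p=\sum_j\zeta_j^*(z_pb_p)\zeta_j$, so $z_pb_p$ is large too.

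Lemma 3.1 gives $r_p\in\overline{z_pb_pE^q}$ with $r_p^*r_p=(y-\delta)_+$. The definition of $b_p$ gives $\|\pi(f_p)r_p-r_p\|\le\delta$. Hence
$$\|r_p^*\pi(x)r_p-\lambda_p(x)y\|\le(5\|x\|+1)\delta\qquad(x\in X).$$
For $p\ne p'$ we have $r_p^*\pi(x)r_{p'}=0$, because $z_p\pi(x)z_{p'}=0$. So $w=\sum_p\gamma_p^{1/2}r_p$ works when $\delta$ is small.

**Step 2.** Factoring the Choi matrix shows that every completely positive map $M_s\to D$ has the form $x\mapsto c^*(1_s\otimes x)c$ for a column $c\in D^{s^2}$. As $D$ is nuclear, we can therefore find a completely positive $\alpha:D\to M_q$ and $c_1,\dots,c_q\in D$ with
$$\sum_{i,j}\alpha(d)_{ij}\,c_i^*c_j\approx d$$
on any given finite set containing $1$.

Step 1, applied to $\alpha\otimes1_m$, gives $w_{ik}\in\overline{gE}$ with $w_{ik}^*\pi(d)w_{jl}\approx\delta_{kl}\,\alpha(d)_{ij}\,y$. Put $v_k=\sum_iw_{ik}\rho_k(c_i)\in\overline{gE}$. Then
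$$v_k^*\pi(d)v_l\approx\delta_{kl}\,y\,\rho_k(d)\tag{2}$$
on the given finite set, as accurately as we wish. Taking $d=1$ bounds the norms of the $v_k$. If $yg=0$, then $yv_k=0$.

By the diagonal argument we may assume that (2) holds exactly for all $d\in D$, retaining $yv_k=0$ when $yg=0$. Put $x=\pi(d)v_k-v_k\rho_k(d)$. By (2), the four terms in the expansion of $x^*x$ equal $\pm y\rho_k(d^*d)$ and cancel. So $x=0$. ∎

**Lemma 3.3.** *Fix $m\ge1$ and put $s_k=1-k/m$ for $0\le k\le m$. Let*
$$\Delta(t)=\operatorname{diag}(1-t,s_1,\dots,s_m)\in M_{m+1}\qquad(0\le t\le1).$$
*There is a continuous path of unitaries $u(t)\in M_{m+1}$ with $u(0)=1$ and*
$$\|u(t)\Delta(0)u(t)^*-\Delta(t)\|\le1/m\qquad(0\le t\le1).$$

*Proof.* Number the coordinates $0,\dots,m$. For $t\in[\frac km,\frac{k+1}m]$, put $u(t)=R(t)u(\frac km)$, where $R(t)$ rotates the plane of the coordinates $0$ and $k+1$ through the angle $\frac\pi2(mt-k)$. By induction,
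$$u(\tfrac km)\Delta(0)u(\tfrac km)^*=\operatorname{diag}(s_k,\ s_0,\dots,s_{k-1},\ s_{k+1},\dots,s_m).$$
On this interval, both $u(t)\Delta(0)u(t)^*$ and $\Delta(t)$ consist of a $2\times2$ block in the coordinates $0,k+1$ and a diagonal remainder. Both blocks lie between $s_{k+1}1$ and $s_k1$. Corresponding entries of the remainders differ by at most $1/m$. ∎

**Proposition 3.4.** *Let $\varphi:A\to E$ be order zero. Let $y\in J$ and $g\in E$ be orthogonal positive contractions commuting with $\varphi(A)$. Suppose that $g\tilde\varphi(d)$ is large for every nonzero $d\in D_+$. Then $\varphi$ and $(1-y)\varphi$ are unitarily equivalent in $E$.*

*Proof.* Fix $m$, and take $s_k$, $\Delta$ and $u$ from Lemma 3.3. Apply Lemma 3.2 with $\pi=\tilde\varphi$ and $\rho_k=\widetilde{s_k\varphi}$ for $1\le k\le m$, arranging $yv_k=0$. With $v_0=y^{1/2}$ we get
$$v_k^*v_l=\delta_{kl}\,y,\qquad\varphi(a)v_k=s_kv_k\varphi(a)\qquad(0\le k,l\le m).\tag{3}$$

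Represent $E$ faithfully and unitally on a Hilbert space $\mathcal H$, and put $\mathcal K=\overline{y\mathcal H}$. This subspace is invariant under $y$ and $\varphi(A)$. By (3), the formula
$$W(y^{1/2}\xi_0,\dots,y^{1/2}\xi_m)=\sum_kv_k\xi_k$$
defines an isometry $W:\mathcal K^{m+1}\to\mathcal H$ whose range contains $\mathcal K$. It satisfies $yW=W\operatorname{diag}(y,0,\dots,0)$. Letting $\varphi(a)$ act diagonally on $\mathcal K^{m+1}$, we obtain from (3) that
$$\varphi(a)W=W\Delta(0)\varphi(a),\qquad(1-y)\varphi(a)W=W\Delta(y)\varphi(a).\tag{4}$$
Here $\Delta(y)$, like $u(y)$ below, is defined by entrywise functional calculus. In particular, the range of $W$ reduces $y$ and $\varphi(A)$.

Define a unitary on $\mathcal H$ by
$$U=1+W\big(u(y)-1\big)W^*.$$
The entries of $u-1$ are uniform limits of polynomials without constant term, and $W(y^j\otimes e_{kl})W^*=v_ky^{j-1}v_l^*$ for $j\ge1$. Hence $U\in E$.

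Consider $U\varphi(a)U^*-(1-y)\varphi(a)$. It vanishes on the orthogonal complement of the range of $W$, where $U=1$ and $y=0$. Since $\varphi(a)$ commutes with $u(y)$, (4) shows that it equals
$$W\big(u(y)\Delta(0)u(y)^*-\Delta(y)\big)\varphi(a)W^*.$$
By Lemma 3.3 its norm is at most $\|a\|/m$. As $m$ is arbitrary, the diagonal argument finishes the proof. ∎

**Theorem 3.5.** *Suppose the $B_n$ have traces. Let $\varphi,\theta:A\to E$ be order zero maps that agree modulo $J$. If $\varphi$ is large, then $\varphi$ and $\theta$ are unitarily equivalent.*

*Proof.* Using (F4) twice, choose positive contractions $y,y'\in J$ that commute with $\varphi(A)$ and $\theta(A)$ and satisfy
$$(1-y)\varphi=(1-y)\theta,\qquad y'y=y.$$
Put $g=1-y'$, so that $gy=0$. For nonzero $d\in D_+$, both $g\tilde\varphi(d)$ and $g\tilde\theta(d)$ agree with $\tilde\varphi(d)$ modulo $J$, so both are large. By Proposition 3.4, $\varphi$ is unitarily equivalent to $(1-y)\varphi$, and $\theta$ is unitarily equivalent to $(1-y)\theta$. ∎

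The large maps we need are the following.

**Lemma 3.6.** *Suppose the $B_n$ have traces. Let $\varphi:A\to E$ be a $*$-homomorphism with $\varphi(a)$ full for all $a\ne0$. Let $h$ be a positive element with spectrum $[0,1]$ in a unital copy of $\mathcal Z$ commuting with $\varphi(A)$. Then the order zero map $h\varphi$ is large.*

*Proof.* The spectral measure $\mu$ of $h$ with respect to $\tau_{\mathcal Z}$ has support $[0,1]$, as $\tau_{\mathcal Z}$ is faithful. For $\tau\in T_\omega$ and $d\in CA$,
$$\tau\big(\widetilde{h\varphi}(d)\big)=\tau\Big(\varphi\Big(\int_0^1d(t)\,\mathrm d\mu(t)\Big)\Big).$$
Indeed, this holds for elementary tensors by uniqueness of the trace on $\mathcal Z$. If $d$ is positive and nonzero, so is the integral, and its image under $\varphi$ is full. ∎

## 4. Finite-dimensional models

The following minimax principle is all we use to pass from one trace to all traces.

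**Lemma 4.1.** *Let $C$ be a unital C\*-algebra with $T(C)\neq\emptyset$, let $S\subseteq C_+$, and let $\varepsilon>0$. Suppose that for each trace $\tau$ there is $s\in S$ with $\tau(s)<\varepsilon$. Then some convex combination $s$ of elements of $S$ satisfies $\max_{\tau\in T(C)}\tau(s)<\varepsilon$.*

*Proof.* Otherwise the convex hull of $S$, viewed in $C(T(C),\mathbb R)$, misses the open convex set $\{f:\max f<\varepsilon\}$. Separate the two sets by the Hahn–Banach theorem. The open set is closed under subtracting positive functions, so the separating functional can be normalised to a probability measure $\nu$. Then $\int\tau(s)\,\mathrm d\nu(\tau)\ge\varepsilon$ for all $s\in S$. The trace $\int\tau\,\mathrm d\nu(\tau)$ contradicts the hypothesis. ∎

For the rest of this section, $A$ is as in Theorem A and has a trace. Fix a finite set $G\subset A$ and $\varepsilon>0$. A *$(G,\varepsilon)$-model in $B$* is a composition
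$$\theta:A\xrightarrow{\ \psi\ }F\xrightarrow{\ \eta\ }B$$
in which $F$ is finite-dimensional, $\eta$ is order zero, and $\psi$ is c.p.c. with
$$\|\psi(a)\psi(b)-\psi(1)\psi(ab)\|<\varepsilon\qquad(a,b\in G).\tag{5}$$
In the *quasidiagonal case*, meaning that all traces of $A$ are quasidiagonal, we also require $\psi$ to be unital.

The next lemma follows ideas of [SWW, Proposition 3.2], [HKW] and [BCW].

**Lemma 4.2.** *For each $\tau\in T(A)$ there is a $(G,\varepsilon)$-model $\theta$ in $A$ with $\sum_{a\in G}\|\theta(a)-a\|_{2,\tau}^2<\varepsilon$.*

*Proof.* **Step 1.** For every trace $\sigma$ on $A$ there are c.p.c. maps $\chi_n:A\to M_{k_n}$, unital in the quasidiagonal case, such that along $\omega$
$$\operatorname{tr}\chi_n(a)\to\sigma(a),\qquad\|\chi_n(a)\chi_n(b)-\chi_n(1)\chi_n(ab)\|\to0\qquad(a,b\in A).$$
In the quasidiagonal case this is the definition. Otherwise take $\kappa=(\kappa_n):A\to\prod_\omega M_{k_n}$ from (F6a). By (F4) there is a positive contraction $y=(y_n)$ of trace zero that commutes with $\kappa(A)$ and satisfies $(1-y)(\kappa(ab)-\kappa(a)\kappa(b))=0$ for all $a,b$. Choose $0\le y_n\le1$ and put $\chi_n=(1-y_n)^{1/2}\kappa_n(\cdot)(1-y_n)^{1/2}$.

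**Step 2.** Let $N\supseteq A$ be the von Neumann algebra generated by the GNS representation of $\tau$, and let $\operatorname{Tr}$ be its centre-valued trace. Since $A$ has no finite-dimensional representations, $N$ is of type II$_1$.

Given finitely many $a\in A$, choose a finite partition of $1$ into nonzero central projections $p_j$ on each of which every $\operatorname{Tr}(a)$ is nearly scalar in norm. With $\sigma_j=\tau(p_j\,\cdot)/\tau(p_j)$, this gives $\operatorname{Tr}(a)\approx\sum_j\sigma_j(a)p_j$. Apply Step 1 to each $\sigma_j|_A$, embed the resulting matrix algebra unitally in $p_jN$, and take the direct sum.

Letting the finite set grow and the tolerance shrink, we obtain finite-dimensional unital subalgebras $F_n\subset N$ and c.p.c. maps $\psi_n:A\to F_n$, unital in the quasidiagonal case, with
$$\|\operatorname{Tr}(\psi_n(a)-a)\|\to0,\qquad\|\psi_n(a)\psi_n(b)-\psi_n(1)\psi_n(ab)\|\to0\qquad(a,b\in A).$$
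In particular $\tau(1-\psi_n(1))\to0$. So $(\psi_n)$ induces a unital $*$-homomorphism $\Psi$ from $A$ into the tracial ultrapower $N^\omega$ of $(N,\tau)$.

Dixmier's averaging theorem gives $\|x-\operatorname{Tr}(x)\|_{2,\tau}\le\sup_u\|uxu^*-x\|_{2,\tau}$ for $x\in N$, where $u$ ranges over the unitaries of $N$. Hence each central element $z$ of $N^\omega$ is represented by central elements of $N$, and so $\tau^\omega(z(\Psi(a)-a))=0$. Thus $\Psi$ and the inclusion $A\subset N^\omega$ agree on all traces of $N^\omega$.

By (F6b) there is a unitary in $N^\omega$ that approximately conjugates $\Psi$ to the inclusion on $G$. Lift it to unitaries $u_n\in N$. For a suitable $n$, the map $\psi=u_n\psi_n(\cdot)u_n^*$ into $F=u_nF_nu_n^*$ satisfies (5) and $\sum_{a\in G}\|\psi(a)-a\|_{2,\tau}^2<\varepsilon$.

**Step 3.** By Kaplansky's density theorem, $\ell^\infty(A)\to N^\omega$ is surjective. By (F1), the inclusion $F\subset N\subset N^\omega$ lifts to order zero maps $\eta_n:F\to A$. Thus $\lim_\omega\|\eta_n(x)-x\|_{2,\tau}=0$ for $x\in F$. Take $\theta=\eta_n\psi$ for a suitable $n$. ∎

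**Proposition 4.3.** *There is a $(G,\varepsilon)$-model $\theta$ in $A\otimes\mathcal Z$ with $\|\theta(a)-a\otimes1\|_{2,\sigma}^2<\varepsilon$ for all $a\in G$ and all $\sigma\in T(A\otimes\mathcal Z)$.*

*Proof.* By Lemma 4.2, we can apply Lemma 4.1 to the elements $\sum_{a\in G}|\theta(a)-a|^2$, where $\theta$ ranges over the $(G,\varepsilon)$-models in $A$. We get finitely many such models $\theta_j=\eta_j\psi_j$ and weights $\lambda_j>0$ with sum one such that
$$\max_{\tau\in T(A)}\ \sum_j\lambda_j\sum_{a\in G}\|\theta_j(a)-a\|_{2,\tau}^2<\varepsilon.$$

Divide $[0,1]$ into intervals $I_j$ of length $\lambda_j$. Choose positive contractions $z_j\in C[0,1]\subset\mathcal Z$, supported in the interiors of the $I_j$, with $\sum_jz_j=1$ outside a set of measure $\delta$. Put $\theta=\sum_j\theta_j(\cdot)\otimes z_j$. This is a $(G,\varepsilon)$-model, with
$$\psi=\bigoplus_j\psi_j,\qquad\eta\big((x_j)_j\big)=\sum_j\eta_j(x_j)\otimes z_j.$$
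Here $\eta$ is order zero because the $z_j$ are orthogonal. For $\tau\in T(A)$ and $a\in G$,
$$\|\theta(a)-a\otimes1\|_{2,\tau\otimes\tau_{\mathcal Z}}^2=\int_0^1\|\theta(a)(t)-a\|_{2,\tau}^2\,\mathrm dt\le\sum_j\lambda_j\|\theta_j(a)-a\|_{2,\tau}^2+4\delta\|a\|^2.$$
For small $\delta$ this is less than $\varepsilon$, uniformly in $\tau$. ∎

## 5. Proof of Theorem A

Put $B=A\otimes\mathcal Z\otimes\mathcal Z$ and $E=B_\omega$. Choose $h_0\in\mathcal Z_+$ with spectrum $[0,1]$, and let $h_1=1-h_0$. Define order zero maps $\varphi_i:A\to B\subset E$ by $\varphi_i(a)=a\otimes1\otimes h_i$.

We will find finite-dimensional algebras $F_n$, c.p.c. maps $\psi_n:A\to F_n$ and order zero maps $\eta_{i,n}:F_n\to B$ with
$$\lim_\omega\|\eta_{i,n}\psi_n(a)-\varphi_i(a)\|=0\qquad(a\in A,\ i=0,1).\tag{6}$$

**Case 1: $A$ has a trace.** Take increasing finite sets $G_n$ with dense union in $A$. Let $\theta_n=\eta_n\psi_n$ be given by Proposition 4.3 for $(G_n,1/n)$. Since $\eta_n$ is order zero,
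$$\theta_n(a)\theta_n(b)-\theta_n(1)\theta_n(ab)=\eta_n(1)\,\eta_n\big(\psi_n(a)\psi_n(b)-\psi_n(1)\psi_n(ab)\big)\to0.$$
So $\Theta_i(a)=(\theta_n(a)\otimes h_i)_n$ defines an order zero map $A\to E$. It agrees with $\varphi_i$ modulo $J$, by Proposition 4.3.

Since $A$ is simple, Lemma 3.6 shows that $\varphi_i$ is large. Theorem 3.5 gives a unitary $U_i\in E$ with $\varphi_i=U_i\Theta_i(\cdot)U_i^*$. Lift it to unitaries $U_{i,n}\in B$. Then (6) holds with
$$\eta_{i,n}=U_{i,n}\big(\eta_n(\cdot)\otimes h_i\big)U_{i,n}^*.$$

**Case 2: $A$ has no trace.** Now $B$ is purely infinite and $J=E$. Each $\varphi_i$ is large, since $\tilde\varphi_i$ is injective.

Take $\kappa_n:D_A\to F_n=M_{k_n}$ from (F7). Choose embeddings $\eta_n:F_n\to B$, not necessarily unital, and put $\psi_n(a)=\kappa_n(ta)$. The sequence $(\eta_n\kappa_n)$ induces an injective $*$-homomorphism $CA\to E$. Hence $\Theta=(\eta_n\psi_n):A\to E$ is a large order zero map.

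Lemma 3.2, with $m=1$ and $y=g=1$, gives an isometry $v\in E$ with $\tilde\varphi_i(d)v=v\tilde\Theta(d)$ for all $d\in D_A$. The projection $p=vv^*$ commutes with $\varphi_i(A)$, and $p\tilde\varphi_i(d)=v\tilde\Theta(d)v^*\neq0$ for nonzero positive $d$. By Proposition 3.4, with $g=p$ and $y=1-p$, the map $\varphi_i$ is unitarily equivalent to $p\varphi_i=v\Theta(\cdot)v^*$.

Thus $\varphi_i=V_i\Theta(\cdot)V_i^*$ for an isometry $V_i\in E$. Lift it to isometries $V_{i,n}\in B$. Then (6) holds with $\eta_{i,n}=V_{i,n}\eta_n(\cdot)V_{i,n}^*$.

**Conclusion.** By (6), the compositions
$$A\xrightarrow{\ \psi_n\oplus\psi_n\ }F_n\oplus F_n\xrightarrow{\ \eta_{0,n}+\eta_{1,n}\ }B$$
converge pointwise along $\omega$ to $a\mapsto a\otimes1\otimes1$. By (F2) there are isomorphisms $\beta_k:B\to A$ with $\beta_k(a\otimes1\otimes1)\to a$. Composing with these gives $\dim_{\rm nuc}A\le1$.

If $A$ has a trace and all its traces are quasidiagonal, the $\psi_n$ of Case 1 are unital. The second arrow is completely positive, so its norm is $\|\eta_{0,n}(1)+\eta_{1,n}(1)\|$. By (6) with $a=1$, this tends to $1$ along $\omega$. Dividing the second arrow by the larger of its norm and $1$ gives $\operatorname{dr}A\le1$. ∎

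**Kirchberg algebras.** Unital Kirchberg algebras are $\mathcal Z$-stable [KP, JS] and not AF, so they have nuclear dimension one. Every Kirchberg algebra is stably isomorphic to a unital corner of itself. Nuclear dimension is invariant under stable isomorphism [WZ2, Corollary 2.8], so all Kirchberg algebras have nuclear dimension one.

## 6. Proof of Theorem B

We first find a unitary $u\in E$ with
$$u\theta(a)u^*-\varphi(a)\in J\qquad(a\in A).\tag{7}$$
Fix a finite set $G\subset A$ and $\varepsilon>0$. For a unitary $u\in E$, put
$$s(u)=\sum_{a\in G}|u\theta(a)u^*-\varphi(a)|^2.$$

Let $\tau\in T(E)$, with GNS representation $\pi_\tau$. Since $\tau(\theta(1)-\theta(1)^2)=0$, the element $\pi_\tau(\theta(1))$ is a projection, so $\pi_\tau\theta$ is a $*$-homomorphism. It agrees with $\pi_\tau\varphi$ on all traces of $\pi_\tau(E)''$, because these pull back to traces of $E$. Thus (F6b) applies. Every unitary of $\pi_\tau(E)''$ is an exponential, so by Kaplansky's theorem there is a self-adjoint $x\in E$ with $\tau(s(e^{ix}))<\varepsilon$.

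Lemma 4.1 now gives unitaries $u_j$ homotopic to $1$, and convex weights $\lambda_j$, with $\max_\tau\sum_j\lambda_j\tau(s(u_j))<\varepsilon$. Choose a continuous path of unitaries $u(t)$, $t\in[0,1]$, which equals $u_j$ on an interval of length almost $\lambda_j$, so that
$$\max_{\tau\in T(E)}\int_0^1\tau\big(s(u(t))\big)\,\mathrm dt<\varepsilon.$$

Let $S\subset E$ be a separable unital C\*-subalgebra containing this path and the ranges of $\varphi$ and $\theta$. A unital copy of $\mathcal Z$ commuting with $S$ gives a unital $*$-homomorphism $S\otimes\mathcal Z\to E$. Let $u\in E$ be the image of the path, viewed in $S\otimes C[0,1]\subset S\otimes\mathcal Z$. By (F2), $\tau(s(u))$ equals the integral above, for every $\tau\in T(E)$. The diagonal argument now yields (7).

**Part 1.** In $\prod_\omega(B_n\otimes\mathcal Z)$, the maps $\varphi\otimes h$ and $u\theta(\cdot)u^*\otimes h$ agree modulo the trace-kernel ideal, by (7). The first is large by Lemma 3.6. Apply Theorem 3.5.

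**Part 2.** Choose a unital copy of $\mathcal Z$ in $E$ commuting with $u$, $\varphi(A)$ and $\theta(A)$. In it take a positive $h_0$ with spectrum $[0,1]$, and let $h_1=1-h_0$. By (7), Lemma 3.6 and Theorem 3.5, there are unitaries $U_i\in E$ with
$$h_i\varphi(a)=U_ih_i\theta(a)U_i^*\qquad(a\in A,\ i=0,1).$$
Taking $a=1$ shows that $U_i$ commutes with $h_i$. So $w_i=U_ih_i^{1/2}$ satisfies
$$w_i^*w_i=w_iw_i^*=h_i,\qquad w_i\theta(a)w_i^*=h_i\varphi(a),\qquad w_i^*\varphi(a)w_i=h_i\theta(a).$$
Summing over $i$ completes the proof. ∎

## References

- [AAP] C. Akemann, J. Anderson, G. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986).
- [Be] I. D. Berg, *On approximation of normal operators by weighted shifts*, Michigan Math. J. 21 (1974).
- [BBSTWW] J. Bosa, N. Brown, Y. Sato, A. Tikuisis, S. White, W. Winter, *Covering dimension of C\*-algebras and 2-coloured classification*, Mem. Amer. Math. Soc. 257 (2019); arXiv:1506.03974.
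- [BGSW] J. Bosa, J. Gabe, A. Sims, S. White, *The nuclear dimension of $\mathcal O_\infty$-stable C\*-algebras*, Adv. Math. 401 (2022).
- [BCW] N. Brown, J. Carrión, S. White, *Decomposable approximations revisited*, Abel Symp. 12, Springer; arXiv:1602.00021.
- [BO] N. Brown, N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.
- [CE] J. Castillejos, S. Evington, *Nuclear dimension of simple stably projectionless C\*-algebras*, Anal. PDE 13 (2020).
- [CETW] J. Castillejos, S. Evington, A. Tikuisis, S. White, *Classifying maps into uniform tracial sequence algebras*, Münster J. Math. 14 (2021).
- [CETWW] J. Castillejos, S. Evington, A. Tikuisis, S. White, W. Winter, *Nuclear dimension of simple C\*-algebras*, Invent. Math. 224 (2021); arXiv:1901.05853.
- [Co] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976).
- [EK] G. Elliott, D. Kucerovsky, *An abstract Voiculescu–Brown–Douglas–Fillmore absorption theorem*, Pacific J. Math. 198 (2001).
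- [EFS] S. Evington, G. Faurot, C. Schafhauser, *The nuclear dimension of extensions and graph C\*-algebras*, arXiv:2611.03082.
- [H] U. Haagerup, *Quasitraces on exact C\*-algebras are traces*, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).
- [HKW] I. Hirshberg, E. Kirchberg, S. White, *Decomposable approximations of nuclear C\*-algebras*, Adv. Math. 230 (2012).
- [JS] X. Jiang, H. Su, *On a simple unital projectionless C\*-algebra*, Amer. J. Math. 121 (1999).
- [KP] E. Kirchberg, N. C. Phillips, *Embedding of exact C\*-algebras in the Cuntz algebra $\mathcal O_2$*, J. Reine Angew. Math. 525 (2000).
- [KR] E. Kirchberg, M. Rørdam, *Central sequence C\*-algebras and tensorial absorption of the Jiang–Su algebra*, J. Reine Angew. Math. 695 (2014).
- [MS1] H. Matui, Y. Sato, *Strict comparison and $\mathcal Z$-absorption of nuclear C\*-algebras*, Acta Math. 209 (2012).
- [MS2] H. Matui, Y. Sato, *Decomposition rank of UHF-absorbing C\*-algebras*, Duke Math. J. 163 (2014).
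- [O] OpenAI, *Nuclear dimension and Jiang–Su stability without elementary subquotients*, preprint, 23 September 2026, github.com/openai/math.
- [R1] M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra, II*, J. Funct. Anal. 107 (1992).
- [R2] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).
- [RSS] E. Ruiz, A. Sims, A. Sørensen, *UCT-Kirchberg algebras have nuclear dimension one*, Adv. Math. 279 (2015).
- [SWW] Y. Sato, S. White, W. Winter, *Nuclear dimension and $\mathcal Z$-stability*, Invent. Math. 202 (2015).
- [S] C. Schafhauser, *Subalgebras of simple AF-algebras*, Ann. of Math. 192 (2020).
- [TW] A. Toms, W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007).
- [V] D. Voiculescu, *A note on quasi-diagonal C\*-algebras and homotopy*, Duke Math. J. 62 (1991).
- [W] W. Winter, *Covering dimension for nuclear C\*-algebras II*, Trans. Amer. Math. Soc. 361 (2009).
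- [WZ1] W. Winter, J. Zacharias, *Completely positive maps of order zero*, Münster J. Math. 2 (2009).
- [WZ2] W. Winter, J. Zacharias, *The nuclear dimension of C\*-algebras*, Adv. Math. 224 (2010).
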